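\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmrk}[thm]{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\norm}[1]{\|#1\|}

\begin{document}
\title{Periodic Flux Flow in a Superconductor Carrying a Constant Current}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the time-dependent Ginzburg-Landau equations, with the induced magnetic field included, for a two- or three-dimensional sample that carries a constant current. For a channel joining two superconducting electrodes we prove that every current is carried by a stationary state or by a time-periodic state with one net phase slip per period. Thus a periodic state exists at every current above the critical one, for all values of the material parameters and of the applied field. For a ring or a periodic wire the same alternative holds whenever the normal state is unstable and has no neutral mode. The proofs are topological and make no assumption on the amplitude. In a planar sample, the vortices of these solutions cross from one edge to the other.
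\end{abstract}

\section{Introduction}

We consider a superconducting channel through which a constant electric current is driven. A small current can flow without resistance. Beyond a critical value this is no longer possible, and a voltage appears although the sample need not become normal. The accepted explanation, which goes back to Josephson \cite{Jo} and to Anderson and Dayem \cite{AD}, is that the sample oscillates. Vortices cross the channel at regular intervals, each crossing changes the phase difference along the channel by $2\pi$, and the mean voltage is $2\pi$ divided by the period. This is called flux flow in a wide sample and the ac Josephson effect in a narrow one. Our goal is to prove that the time-dependent Ginzburg-Landau (TDGL) equations \cite{Sc,GE} have such solutions.

These states have been studied for a long time by formal asymptotics and by computation. For very short links, Aslamazov and Larkin \cite{AL} reduced the problem formally to a single equation for the phase difference. Longer links and wires are reviewed in \cite{Li,IK}, and simulations can be found in \cite{KB,BMP}. On the rigorous side, the initial value problem is well understood \cite{Du,TW}, and without a transport current solutions converge to equilibrium \cite{FT}. With a current, the stability of the normal state is analyzed in \cite{AHP,AH}. Motion laws for driven vortices are derived in \cite{Ti,ST} for large Ginzburg-Landau parameter. They hold until a vortex collides or leaves the sample, so they do not cover a full period.

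The closest existence results are those of Rubinstein, Sternberg and Zumbrun \cite{RSZ} for a wire and of Peres Hari, Rubinstein and Sternberg \cite{PRS} for a rectangular film. Both obtain periodic solutions by Hopf bifurcation from the normal state, in a model with normal leads and no induced magnetic field. The solutions have small amplitude, and they rest on conditions on an eigenvalue and a cubic coefficient that are checked numerically. To our knowledge it has remained open whether the full system has a periodic state at a prescribed supercritical current.

We answer this question for a channel between superconducting electrodes. Theorem \ref{link} states that whenever there is no stationary state, there is a periodic one. No parameter is required to be large or small. We also treat a closed ring, or a wire with periodic structure. Here there is a third possibility, since the sample may simply turn normal. Theorem \ref{ring} gives a periodic state whenever there is no stationary state and the normal state is unstable and has no neutral mode.

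The main point is that a constant current makes the TDGL system the gradient flow of a multivalued energy. In finite dimensions, closed orbits of such flows are counted by fixed point indices \cite{Fu,HL}, and fixed point methods have been applied to arrays of lumped Josephson junctions \cite{Mi,Ka}. In our problem there is no evident return map, because the phase difference need not increase monotonically. We therefore treat the period as an unknown and deform the periodicity condition, leaving the equations untouched. The absence of stationary states then bounds the period throughout the deformation. For a ring the deformation parameter is complex. As in equivariant global bifurcation theory \cite{Ra,IV}, this makes all unstable modes of the normal state contribute with the same sign.

Section 2 contains the model and the choice of gauge. The existence theorems are proved in Section 3. In Section 4 we locate the vortices and work through three examples.

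\section{Formulation of the problem}

Let $d=2$ or $3$. By a \emph{ring} we mean a smooth bounded domain $\Omega$ in $\R^d$, or in $(\R/L\Z)\times\R^{d-1}$, whose closure is diffeomorphic to $S^1\times\bar B^{d-1}$. By a \emph{link} we mean a domain $\Omega$ in the slab $0<x_1<L$ whose closure is diffeomorphic to $[0,1]\times\bar B^{d-1}$ and meets the planes $x_1=0$ and $x_1=L$ in its end faces $\Gamma_0$ and $\Gamma_1$. We require that a link and its mirror image together form a ring of period $2L$. Rectangles, right cylinders and channels with a smooth constriction are examples. The electrodes are attached along $\Gamma=\Gamma_0\cup\Gamma_1$. For a ring $\Gamma=\emptyset$. In both cases $\Sigma=\partial\Omega\setminus\Gamma$ is insulated.

The unknowns are the order parameter $\psi$, the magnetic potential $A$ and the electric potential $\phi$. We write
\[
\nabla_A=\nabla-iA,\qquad J=\im(\bar\psi\nabla_A\psi),\qquad E=-A_t-\nabla\phi .
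\]
In nondimensional form the TDGL equations are
\begin{align}
\psi_t+i\phi\psi&=\nabla_A^2\psi+\kappa^2(\alpha(x)-|\psi|^2)\psi,\label{psi}\\
\curl\curl A&=J+\sigma E,\label{ampere}
\end{align}
and the boundary conditions are
\begin{align}
&n\cdot\nabla_A\psi=0,\qquad(\curl A-H)\times n=0&&\text{on }\Sigma,\label{bcS}\\
&\psi=\rho,\qquad\phi=0,\qquad A\times n=0&&\text{on }\Gamma.\label{bcG}
\end{align}
For $d=2$, both $\curl A$ and $H$ are scalars, they agree on $\Sigma$, and $\curl H=(\partial_2H,-\partial_1H)$.

The Ginzburg-Landau parameter $\kappa$ and the conductivity $\sigma$ are positive constants. The real function $\alpha\in L^\infty(\Omega)$ satisfies $\alpha\le1$. It equals $1$ in a homogeneous material, and it may be negative in a normal layer or inclusion. For a link $\rho\in(0,1]$ is a constant, and for a ring we set $\rho=0$. Conditions \eqref{bcG} describe rigid superconducting electrodes, cf.\ \cite{Li}, in a gauge that freezes their phases. The voltage between them then appears in $A_t$.

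The given field $H$ is smooth on $\bar\Omega$ and satisfies $n\cdot\curl H=0$ on $\Sigma$. The flux of $\curl H$ is thus the same through every cross section. By Amp\`ere's law it is the applied current $I$. We write
\[
H=H_0+IH_1,\qquad I>0,
\]
where $H_0$ and $H_1$ are fixed fields of this kind with currents $0$ and $1$.

We denote the inner product and norm of $L^2(\Omega)$ by $(\cdot,\cdot)$ and $\norm{\cdot}$, and the space of $H^1$ functions vanishing on $\Gamma$ by $H^1_\Gamma$. Equation \eqref{ampere} and its boundary condition mean that
\begin{equation}\label{weak}
(\curl A-H,\curl\xi)+(\curl H,\xi)=(J+\sigma E,\xi)
\end{equation}
for all $\xi\in L^2$ with $\curl\xi\in L^2$ and $\xi\times n=0$ on $\Gamma$.

Let $h$ be harmonic with $\partial_nh=0$ on $\Sigma$. For a link we take $h=j$ on $\Gamma_j$. For a ring, $h$ is multivalued and increases by $1$ in the course of one turn. In either case $\eta=\nabla h$ and $e^{2\pi ih}$ are smooth on $\bar\Omega$. We measure the current in the direction of increasing $h$, so that $(\curl H,\eta)=I$. We put $c=\norm{\eta}^2$. The resistance of the sample in the normal state is $1/(\sigma c)$.

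Let $\V$ be the space of test fields $\xi$ that are orthogonal to $\eta$ and to $\nabla H^1_\Gamma$. We use two standard facts. First, $\V\subset H^1$, and $\norm{\curl\xi}$ is equivalent to $\norm{\xi}_{H^1}$ on $\V$. Second, the domain of the Laplacian with Dirichlet conditions on $\Gamma$ and Neumann conditions on $\Sigma$ is contained in $H^2$. For a ring see \cite{Sch}. For a link, extend functions and $1$-forms to the doubled domain by odd reflection.

We work in the Coulomb gauge and write
\[
A=a_H+a(t)-\theta(t)\eta,\qquad a(t)\in\V,\quad\theta(t)\in\R .
\]
Here $a_H\in\V$ is the field for which the left side of \eqref{weak} vanishes on $\V$, so $\norm{a_H}_{H^1}\le C(1+I)$. Every test field is the orthogonal sum of an element of $\V$, a multiple of $\eta$ and an element of $\nabla H^1_\Gamma$. Hence \eqref{weak} is equivalent to
\begin{align}
\sigma(a_t,\xi)+(\curl a,\curl\xi)&=(J,\xi)&&\text{for }\xi\in\V,\label{aeq}\\
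\sigma c\,\dot\theta&=I-(J,\eta),\label{theq}\\
\sigma(\nabla\phi,\nabla v)&=(J,\nabla v)&&\text{for }v\in H^1_\Gamma.\label{phieq}
\end{align}
The last equation determines $\phi\in H^1_\Gamma$, which we take to have mean zero in a ring. The variable $\theta$ is the phase difference along the sample and $\dot\theta$ is the voltage. We regard \eqref{psi}, \eqref{aeq} and \eqref{theq} as an evolution equation for
\[
(u,a,\theta)\in\X:=H^1_\Gamma(\Omega;\C)\times\V\times\R,\qquad u=\psi-\rho .
\]
It commutes with the gauge transformation
\[
\G(\psi,a,\theta)=(e^{2\pi ih}\psi,\,a,\,\theta-2\pi).
\]
In a ring it also commutes with multiplication of $\psi$ by constants of modulus one.

\begin{defn}
A \emph{stationary state} is an equilibrium of this evolution. A \emph{flux-flow state} of period $T>0$ is a solution defined for all $t$, with $\psi\not\equiv0$, such that
\begin{equation}\label{ff}
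\psi(t)=\zeta e^{2\pi ih}\psi(t+T),\qquad a(t)=a(t+T),\qquad\theta(t+T)=\theta(t)+2\pi .
\end{equation}
Here $\zeta=1$ for a link, and $\zeta$ is a constant of modulus one for a ring.
\end{defn}

In a flux-flow state the physical quantities $|\psi|$, $J$, $E$ and $\curl A$ are $T$-periodic. The mean voltage obeys the Josephson relation $\bar V=2\pi/T$. We define the critical current $I_c$ as the least nonnegative number above which no stationary state exists. We shall see that it is finite.

\section{Analysis of the model}

We abbreviate $k=\norm{\nabla_A\psi}$ and $b=\norm{\curl a}$. The energy and the dissipation rate are
\begin{align*}
F&=\tfrac12k^2+\tfrac12b^2+\tfrac14\kappa^2\norm{\alpha-|\psi|^2}^2,\\
\D&=\norm{\psi_t+i\phi\psi}^2+\sigma\big(\norm{a_t}^2+c\,\dot\theta^2+\norm{\nabla\phi}^2\big).
\end{align*}
Both are invariant under $\G$. Bounds on $F$ and $|\theta|$ control $\psi$ and $A$ in $L^4$, and therefore give a bound in $\X$. We begin with the initial value problem.

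\begin{lemma}\label{flow}
Every initial datum in $\X$ gives rise to a unique solution for all $t\ge0$. For $t>0$ it is a smooth $\X$-valued function of $t$ and the datum, and $\psi$ is locally bounded in $H^2$. If the datum ranges over a bounded set and $t$ over a compact subset of $(0,\infty)$, the solution stays in a compact subset of $\X$. Moreover, for $t>0$,
\begin{align}
&\dot F+\D=I\dot\theta,\label{energy}\\
&\dot m\le-4\kappa^2m,\qquad\text{where }m=\int_\Omega(|\psi|^2-1)_+^2 .\label{max}
\end{align}
\end{lemma}

\begin{proof}
Since $A$ is divergence free and tangent to $\Sigma$, equation \eqref{psi} reads
\begin{equation}\label{semi}
u_t-\Delta u=-2iA\cdot\nabla\psi-|A|^2\psi-i\phi\psi+\kappa^2(\alpha-|\psi|^2)\psi,
\end{equation}
with Neumann conditions on $\Sigma$. Let $\mathcal M$ be the self-adjoint operator of the form $\sigma^{-1}\norm{\curl a}^2$ in the $L^2$ closure of $\V$. Let $\HH_s$ be the scale of fractional power spaces of $\mathcal A=1+\operatorname{diag}(-\Delta,\mathcal M,0)$. This operator has compact resolvent, and $\HH_{1/2}=\X$.

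As $H^1\subset L^6$, interpolation gives $\HH_{1/4}\subset L^3$. Hence $L^{3/2}$ maps continuously into $\HH_{-1/4}$. For a state in $\X$ we have $J\in L^{3/2}$. By $H^2$ regularity and duality, \eqref{phieq} defines $\phi\in L^2$ as a bounded linear function of $J$. The right side of \eqref{semi} then lies in $L^{3/2}$. So the system has the form $U_t+\mathcal AU=\mathcal N(U)$, where $\mathcal N:\HH_{1/2}\to\HH_{-1/4}$ is a continuous polynomial.

The two indices differ by less than one, and the theory of \cite[Chapter 3]{He} applies. It gives unique local solutions, which continue as long as they stay bounded in $\X$. For $t>0$ they have the stated smoothness and are continuous in $\HH_{3/4}$. Bounds in $\X$ yield bounds in $\HH_{5/8}$ at positive times. The inclusion $\psi\in H^{3/2}$ gives $\nabla\psi\in L^3$, hence $J\in L^2$ and $\phi\in H^1$. Then \eqref{semi} shows that $\Delta u\in L^2$, and so $\psi\in H^2$.

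We may now test \eqref{psi} with $\psi_t+i\phi\psi\in H^1_\Gamma$. The result is
\[
\norm{\psi_t+i\phi\psi}^2+\frac{d}{dt}\big(F-\tfrac12b^2\big)=(J,E)=-(J,a_t)+\dot\theta\,(J,\eta)-(J,\nabla\phi).
\]
Substituting \eqref{aeq}--\eqref{phieq} on the right gives \eqref{energy}. In particular
\begin{equation}\label{growth}
\dot F+\tfrac12\D\le I^2/(2\sigma c).
\end{equation}
This bounds $F$ and $\theta$ on finite time intervals, uniformly for bounded data. Global existence and compactness follow. Finally, test \eqref{psi} with $(|\psi|^2-1)_+\psi$, which vanishes on $\Gamma$. The gradient term is nonnegative and $\alpha\le1$, so we obtain \eqref{max}.
\end{proof}

By \eqref{max}, stationary states and flux-flow states satisfy $|\psi|\le1$. For any solution with this property $\norm{J}\le k$, and hence
\begin{equation}\label{simple}
\sigma\norm{\nabla\phi}\le k,\qquad|\sigma c\,\dot\theta-I|\le\sqrt c\,k .
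\end{equation}
In the next lemma the constants do not depend on $I$.

\begin{lemma}\label{est}
Let $|\psi|\le1$. For every $\e>0$ and $t>0$,
\begin{equation}\label{point}
k^2+b^2\le C_\e+\e I^2+C\D .
\end{equation}
If also $\norm{a(0)}\le\norm{a(T)}$, then
\begin{equation}\label{mean}
\int_0^T(k^2+b^2)\,dt\le C+(C_\e+\e I^2)\,T .
\end{equation}
\end{lemma}

\begin{proof}
For a ring put $\psi_*=0$. For a link choose a cutoff $0\le\chi\le1$ that equals $1$ on $\Gamma$ and is supported in two disjoint layers along $\Gamma_0$ and $\Gamma_1$. In the layer along $\Gamma_j$ put $\psi_*=\rho\chi e^{-i\theta(h-j)}$, and put $\psi_*=0$ elsewhere. The terms containing $\theta\eta$ cancel in $\nabla_A\psi_*$, so
\[
\norm{\nabla_A\psi_*}\le\norm{\nabla\chi}+\norm{\chi}_{L^4}\norm{a_H+a}_{L^4}.
\]
If the layers are thin enough, the square of the right side is at most $C_\e+\e(I^2+b^2)$. We test \eqref{psi} with $v=\psi-\psi_*\in H^1_\Gamma$, noting that $|v|\le2$, and we test \eqref{aeq} with $a$. This gives
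\begin{align}
\re(\psi_t+i\phi\psi,v)+\tfrac12k^2&\le C_\e+\e(I^2+b^2),\label{t1}\\
\sigma(a_t,a)+\tfrac12b^2&\le Ck^2 .\label{t2}
\end{align}
The first terms on the left are bounded in modulus by $C\D^{1/2}$ and $C\D^{1/2}b$. Thus \eqref{t2} yields $b^2\le C(k^2+\D)$. Inserting this in \eqref{t1}, taking $\e$ small and renaming it, we get \eqref{point}.

To prove \eqref{mean} we write instead
\[
\re(\psi_t+i\phi\psi,v)=\frac12\frac{d}{dt}\norm{v}^2+\re\big((\partial_t+i\phi)\psi_*,v\big).
\]
By \eqref{simple}, the modulus of the last term is at most
\[
C(|\dot\theta|+\norm{\phi})\le C(I+k)\le\tfrac14k^2+C_\e+\e I^2 .
\]
Integration of \eqref{t2} gives $\int_0^Tb^2\le C\int_0^Tk^2$. Integration of \eqref{t1} then gives \eqref{mean}.
\end{proof}

In a stationary state $\D=0$ by \eqref{energy}, so the electric field vanishes. By \eqref{simple} and \eqref{point} we then have $I^2\le c\,(C_\e+\e I^2)$. It follows that $I_c<\infty$.

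For the rest of the construction we fix a current $I>0$ at which \emph{there is no stationary state}. Constants may now depend on $I$.

\begin{lemma}\label{diss}
There is $\delta>0$ such that $\D\ge\delta$ at all positive times along every solution with $|\psi|\le1$.
\end{lemma}

\begin{proof}
Otherwise there are states $(\psi_n,a_n,\theta_n)$ on such solutions with $\D_n\to0$. After applying a power of $\G$ we may assume $0\le\theta_n\le2\pi$. By \eqref{point} the states are bounded in $\X$. A subsequence converges weakly in $\X$, with $\psi_n\to\psi$ and $A_n\to A$ in $L^4$. Then $\nabla_{A_n}\psi_n\rightharpoonup\nabla_A\psi$ and $J_n\rightharpoonup J$ in $L^2$, while $\nabla_{A_n}v\to\nabla_Av$ in $L^2$ for each $v\in H^1_\Gamma$. We can therefore pass to the limit in the weak form of \eqref{psi} and in \eqref{aeq}--\eqref{phieq}. The terms that involve time derivatives or $\phi_n$ disappear because $\D_n\to0$. The limit is a stationary state, contrary to our assumption.
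\end{proof}

For the solution with initial datum $(u,a,0)$ define
\[
\Pi_1(u,a,T)=e^{2\pi ih}\psi(T)-\rho,\qquad\Pi_2(u,a,T)=a(T),\qquad\Theta(u,a,T)=\theta(T).
\]
Note that $\Pi_1$ takes values in $H^1_\Gamma$. We consider the equations
\begin{equation}\label{kick}
u=\zeta\,\Pi_1(u,a,T),\qquad a=\tau\,\Pi_2(u,a,T),\qquad\Theta(u,a,T)=2\pi .
\end{equation}
Here $\tau\in[0,1]$. For a link $\zeta\in[0,1]$, and for a ring $\zeta$ is complex with $|\zeta|\le1$. A solution with $\tau=|\zeta|=1$ and $\psi\not\equiv0$ extends, by the symmetries of the flow, to a flux-flow state.

\begin{lemma}\label{apriori}
There are positive constants $R$, $T_-$ and $T_+$, independent of $\zeta$ and $\tau$, such that every solution of \eqref{kick} satisfies
\begin{equation}\label{box}
\norm{u}_{H^1}<R,\qquad\norm{\curl a}<R,\qquad T_-<T<T_+ .
\end{equation}
\end{lemma}

\begin{proof}
The first equation gives $|\psi(0)|\le\max\{\rho,|\psi(T)|\}$ pointwise. Thus $m(0)\le m(T)$, and \eqref{max} forces $|\psi|\le1$. The second equation allows us to use \eqref{mean}. Integrating \eqref{simple}, we find
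\[
2\pi\sigma c\le IT+C\sqrt{T(1+T)},
\]
which bounds $T$ from below.

By \eqref{mean} and this lower bound, $F\le C$ at some time in $(0,T)$. By \eqref{point} we have $F\le C(1+\D)$, so \eqref{growth} implies $\dot F\le C-F/C$. Hence $F(T)\le C$, with $C$ independent of $T$. Since $\theta(T)=2\pi$, the state at time $T$ is bounded in $\X$. By \eqref{kick} so is the initial state. Finally, Lemma \ref{diss} and \eqref{energy} give
\[
\delta T\le\int_0^T\D\,dt=2\pi I+F(0)-F(T)\le C .\qedhere
\]
\end{proof}

We first apply these bounds to a link. On the open set defined by \eqref{box}, consider the maps
\[
\Phi_\tau(u,a,T)=\big(u-\tau\Pi_1,\ a-\tau\Pi_2,\ \Theta-2\pi\big),\qquad0\le\tau\le1 .
\]
They are compact perturbations of the identity by Lemma \ref{flow}, and they have no zeros on the boundary by Lemma \ref{apriori}. Their Leray-Schauder degree is therefore independent of $\tau$. At $\tau=0$ it equals the degree on $(T_-,T_+)$ of the scalar function
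\[
g(T)=\Theta(0,0,T)-2\pi .
\]
We have $g(0)=-2\pi$. The solution that starts from $(0,0,0)$ satisfies $|\psi|\le1$, so \eqref{energy} and Lemma \ref{diss} give $I\theta(t)\ge\delta t-F(0)$. Hence $g(T)\to\infty$ as $T\to\infty$. All zeros of $g$ lie in $(T_-,T_+)$, so $g(T_-)<0<g(T_+)$ and the degree is $1$. Thus $\Phi_1$ has a zero. It is a flux-flow state, since $\psi=\rho\ne0$ on $\Gamma$.

We can also estimate the voltage. For any flux-flow state, \eqref{simple} and \eqref{mean} give
\[
|\sigma c\,\bar V-I|\le C\big(\bar V+C_\e+\e I^2\big)^{1/2},
\]
with constants independent of $I$. Hence $\bar V=O(I)$ as $I\to\infty$, and since $\e$ is arbitrary, $\sigma c\,\bar V/I\to1$. We have proved our first result.

\begin{thm}\label{link}
Let $\Omega$ be a link in dimension two or three, and let $\kappa$, $\sigma$, $\alpha$, $\rho$, $H_0$ and $H_1$ be any data as in Section 2. For every $I>0$, problem \eqref{psi}--\eqref{bcG} has a stationary state or a flux-flow state. The critical current $I_c$ is finite, and a flux-flow state exists for every $I>I_c$. As $I\to\infty$, the mean voltage of every flux-flow state satisfies
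\[
\bar V=\frac{2\pi}{T}=\frac{I}{\sigma c}\,(1+o(1)).
\]
\end{thm}

In a ring the same argument may produce nothing but the normal state
\[
\psi=0,\qquad a=0,\qquad\theta=Vt,\qquad V=I/(\sigma c),
\]
which solves \eqref{kick} with $T=T_0:=2\pi/V$. The linearization of \eqref{psi} at this state is
\begin{equation}\label{lin}
\psi_t=-\mathcal K_{Vt}\psi,\qquad\mathcal K_\theta=-\big(\nabla-i(a_H-\theta\eta)\big)^2-\kappa^2\alpha,
\end{equation}
with Neumann conditions. The map
\[
M:\psi(0)\mapsto e^{2\pi ih}\psi(T_0)
\]
defined by \eqref{lin} is a compact complex-linear operator on $H^1$. We call its nonzero eigenvalues the \emph{multipliers} of the normal state.

Suppose that no multiplier has modulus one, and let $\nu$ be the number of multipliers of modulus greater than one, counted with algebraic multiplicity. We shall show that $\nu=0$ if there is no flux-flow state.

Write $u=rw$, with $\norm{w}_{H^1}=1$ and $0\le r\le R$. Set
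\[
N_r(w,a,T)=r^{-1}\Pi_1(rw,a,T),\qquad N_0(w,a,T)=\partial_u\Pi_1(0,a,T)\,w .
\]
This family is continuous up to $r=0$, because $\Pi_1$ is smooth and vanishes at $u=0$. It is also compact. Indeed, on bounded sets the right side of \eqref{semi} is at most $C\norm{\psi}_{H^1}$ in $L^{3/2}$. Duhamel's formula and Gronwall's inequality then bound the $\HH_{5/8}$ norm of $\psi(T)$ by $Cr$, for $T_-\le T\le T_+$.

We now consider the equations
\begin{equation}\label{blow}
w-\zeta N_r(w,a,T)=0,\qquad a-\Pi_2(rw,a,T)=0,\qquad\Theta(rw,a,T)-2\pi=0
\end{equation}
for the unknowns $(w,\zeta,a,T)$ in the set
\[
\norm{w}_{H^1}=1,\qquad|\zeta|\le1,\qquad\norm{\curl a}\le R,\qquad T_-\le T\le T_+ .
\]
Its boundary is the part where $|\zeta|=1$, $\norm{\curl a}=R$ or $T=T_\pm$. For $r>0$ there is no solution on the boundary, by Lemma \ref{apriori} and the absence of flux-flow states. For $r=R$ there is no solution at all. For $r=0$ the last two equations become
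\begin{equation}\label{rest}
a-e^{-T\mathcal M}a=0,\qquad VT-2\pi=0 .
\end{equation}
Their only solution is $(a,T)=(0,T_0)$. It is nondegenerate, and $T_-<T_0<T_+$ by Lemma \ref{apriori}. The first equation then reads $w=\zeta Mw$, which has no solution with $|\zeta|=1$.

Next we reduce to finite dimensions. Let $P_n$ denote the spectral projections of $-\Delta$ and of $\mathcal M$ onto the eigenvalues not exceeding $n$. Their ranges are $\C^p$ and $\R^q$, say. We replace $N_r$ and $\Pi_2$ in \eqref{blow} by $P_nN_r$ and $P_n\Pi_2$, and restrict $w$ and $a$ to these ranges. For large $n$ there are still no solutions on the boundary and none at $r=R$. Otherwise, by compactness, a sequence of them would converge to such a solution of \eqref{blow}.

The equations are equivariant under $w\mapsto e^{i\beta}w$. Their left sides therefore define a section of an oriented vector bundle of real rank $2p+q+1$ over the manifold
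\[
\C P^{p-1}\times\{|\zeta|\le1\}\times\bar B^q\times[T_-,T_+],
\]
which has the same dimension. The section does not vanish on the boundary. Its relative Euler number, that is, the signed count of its zeros, is thus independent of $r$. Taking $r=R$ shows that it is zero.

We count again at $r=0$. Since $M$ is compact, $P_nMP_n\to M$ in norm. So for large $n$ this matrix has $\nu$ eigenvalues outside the unit circle and none on it. Adding a small constant matrix to $P_nN_0$ does not change the Euler number, and it lets us assume that these eigenvalues $\mu_1,\dots,\mu_\nu$ are simple. The zeros of the section are then the $\nu$ points
\[
([w_j],\,1/\mu_j,\,0,\,T_0),
\]
where $w_j$ is an eigenvector for $\mu_j$. At each of them the Jacobian is block triangular, since \eqref{rest} does not involve $w$ or $\zeta$. The block that comes from \eqref{rest} is invertible and is the same at all these points. The other block is the derivative of a holomorphic function of $([w],\zeta)$. It is invertible because $\mu_j$ is simple, and so its real determinant is positive. The Euler number is therefore $\pm\nu$, and we conclude that $\nu=0$. This proves our second result.

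\begin{thm}\label{ring}
Let $\Omega$ be a ring in dimension two or three, and let $I>0$. Suppose that the normal state has a multiplier of modulus greater than one and none of modulus one. Then problem \eqref{psi}--\eqref{bcS} has a stationary state or a flux-flow state.
\end{thm}

\begin{rmrk}\label{temp}
Adding a constant $\mu$ to $\alpha$, which amounts to changing the temperature, multiplies $M$ by $e^{\kappa^2\mu T_0}$. Multipliers of modulus one therefore occur only for a discrete set of temperatures.
\end{rmrk}

\begin{rmrk}
Some hypothesis on the normal state is needed in a ring. If $\alpha\le0$, then $\norm{\psi}$ strictly decreases unless $\psi=0$, and neither kind of state exists for $I>0$.
\end{rmrk}

\section{Vortex formation}

The factor $e^{2\pi ih}$ in \eqref{ff} forces the order parameter to vanish. By a \emph{longitudinal curve} we mean a path in $\bar\Omega$ from $\Gamma_0$ to $\Gamma_1$ in a link, or a loop that goes once around a ring. For $d=2$ the closure of $\Sigma$ consists of two such curves, which we call the edges. By Lemma \ref{flow}, the order parameter of a flux-flow state is continuous on $\bar\Omega\times\R$. Its zeros thus form a compact subset $Z$ of $Y=\bar\Omega\times(\R/T\Z)$.

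\begin{prop}\label{cross}
In a flux-flow state, $\psi$ vanishes on every longitudinal curve at some time in each period. If $d=2$, a connected component of $Z$ meets both edges.
\end{prop}

\begin{proof}
By \eqref{ff}, $\psi$ is a section of the complex line bundle over $Y$ with transition function $\zeta e^{2\pi ih}$. It defines an Euler class $e\in H^2(Y,Y\setminus Z)$. Let $\gamma$ be a longitudinal curve. The surface $\gamma\times(\R/T\Z)$ is a cycle relative to $\Gamma\times(\R/T\Z)$, where $\psi=\rho$. The transition function winds once along $\gamma$, so $e$ takes the value $\pm1$ on this surface. Hence the surface meets $Z$.

Now let $d=2$, and let $S_1$ and $S_2$ be the surfaces that belong to the two edges. They are homologous relative to $\Gamma\times(\R/T\Z)$. If no component of $Z$ met both, we could split $Z$ into disjoint compact sets $Z_1$ and $Z_2$ with $Z_j\cap S_j=\emptyset$. By the Mayer-Vietoris sequence $e=e_1+e_2$, where $e_j$ comes from $H^2(Y,Y\setminus Z_j)$. Each $e_j$ vanishes on $S_j$, and hence on both surfaces. Then $e$ vanishes on $S_1$, which is a contradiction.
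\end{proof}

Thus one vortex, counted algebraically, crosses the sample in each period. It remains to rule out a state in which the zeros stand still and only the gauge changes.

\begin{prop}\label{moving}
In a flux-flow state, $|\psi|$, $J$ and $E$ are not all independent of time.
\end{prop}

\begin{proof}
Suppose they are. The three orthogonal parts of $E$ are then constant in time. Since $a$ is periodic, $a$ and $\phi$ are independent of time and $\dot\theta=\bar V$. Define $\Psi=e^{i\theta h}\psi$ on $\Omega$ for a link, and on the universal cover of $\Omega$ for a ring. It solves $\Psi_t=\mathcal L\Psi$, where
\[
\mathcal L=\big(\nabla-i(a_H+a)\big)^2-i(\phi-\bar Vh)+\kappa^2(\alpha-|\psi|^2)
\]
is independent of time. The coefficients are locally bounded. Indeed $\Delta A=-J-\sigma E$ and $\sigma\Delta\phi=\operatorname{div}J$ lie in $L^2$, so $A$ and $\phi$ lie in $H^2_{\rm loc}$.

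On each component $U$ of $\{\Psi\ne0\}$, the modulus of $\Psi$ and the gradient of its phase are constant in time. The equation then gives $\Psi(t)=e^{i\omega_Ut}\Psi(0)$ on $U$, with $\omega_U$ real. At least two frequencies occur. In a link they are $0$ near $\Gamma_0$ and $\bar V$ near $\Gamma_1$. In a ring, one turn shifts the frequency by $\bar V$.

Fix one such frequency $\omega$. As $S\to\infty$, the averages $S^{-1}\int_0^Se^{-i\omega t}\Psi\,dt$ converge pointwise, and weakly in $H^1_{\rm loc}$, to a solution of $\mathcal L\Psi_\omega=i\omega\Psi_\omega$. This solution equals $\Psi(0)$ on the components of frequency $\omega$ and vanishes on the others. That contradicts unique continuation.
\end{proof}

We now look at three examples.

\medskip\noindent{\bf Case 1: A strip between electrodes.}
Let $\Omega=(0,L)\times(0,W)$, $\alpha=\rho=1$ and $H=H_0+Ix_2/W$, with $H_0$ constant. Then $h=x_1/L$ and $c=W/L$. Theorem \ref{link} gives a periodic solution for every $I>I_c$, whatever the values of $L$, $W$, $\kappa$, $\sigma$ and $H_0$. By Proposition \ref{cross} its zeros reach both insulated sides in every period. For large currents the period is asymptotic to $2\pi\sigma W/(LI)$.

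\medskip\noindent{\bf Case 2: A ring of high conductivity.}
Let $\Omega$ be any ring. We show that Theorem \ref{ring} produces flux flow over a wide range of currents. Let $\lambda_1(\theta)\le\lambda_2(\theta)$ be the lowest eigenvalues of the self-adjoint operator $\mathcal K_\theta$ in \eqref{lin}. They are $2\pi$-periodic and do not depend on $\sigma$.

\begin{lemma}\label{band}
Fix $\kappa$ and $H$. The condition that $\lambda_1(\theta)<\lambda_2(\theta)$ for all $\theta$ holds for an open dense set of $\alpha\in C(\bar\Omega)$. If it holds and $\int_0^{2\pi}\lambda_1\,d\theta<0$, then for all large $\sigma$ the normal state has a multiplier of modulus greater than one.
\end{lemma}

\begin{proof}
Openness is clear. Density is a form of the noncrossing rule of von Neumann and Wigner. Suppose that at some point $(\theta,\alpha)$ the lowest eigenvalue has multiplicity $l\ge2$, with orthonormal eigenfunctions $f_1,\dots,f_l$. At nearby points, the part of $\mathcal K_\theta$ that belongs to the lowest $l$ eigenvalues is represented by a smooth Hermitian matrix $Q$. At the given point, the derivative of $Q_{jj'}$ with respect to $\alpha$ in the direction $\beta$ is $-\kappa^2\int\beta\bar f_jf_{j'}$.

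We claim that two of the functions $Q_{11}-Q_{22}$, $\re Q_{12}$ and $\im Q_{12}$ have independent differentials. If not, the vector $(|f_1|^2-|f_2|^2,\,2\bar f_1f_2)\in\R^3$ stays on a fixed line. The ratio $f_1:f_2$ is then locally constant where it is defined, and unique continuation makes $f_1$ and $f_2$ linearly dependent. This proves the claim. The nearby points of multiplicity $l$ therefore lie in a submanifold of codimension two. Countably many such submanifolds cover all points where $\lambda_1=\lambda_2$. Their projections to $C(\bar\Omega)$ are Fredholm maps of index $-1$, and so have meager images by the Sard-Smale theorem \cite{Sm}.

For the second statement, let $P_\theta$ be the projection onto the ground state and put $C_1=\max_\theta\norm{\partial_\theta P_\theta}$. For a solution of \eqref{lin} let $y=\norm{P_{Vt}\psi}$ and $z=\norm{\psi-P_{Vt}\psi}$. The derivative of a projection is off-diagonal, so
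\[
\tfrac12(y^2)_t\ge-\lambda_1y^2-C_1Vyz,\qquad\tfrac12(z^2)_t\le-\lambda_2z^2+C_1Vyz .
\]
As $\sigma\to\infty$ we have $V\to0$. Once $2C_1V<\min(\lambda_2-\lambda_1)$, the inequality $z<y$ is preserved. If $\psi(0)$ is a normalized ground state, it follows that
\[
\norm{M^j\psi(0)}\ge y(jT_0)\ge\exp\Big[-j\Big(\frac1V\int_0^{2\pi}\lambda_1\,d\theta+2\pi C_1\Big)\Big].
\]
For small $V$ the spectral radius of the compact operator $M$ thus exceeds one.
\end{proof}

Now let $\frac12<\alpha<1$. Testing \eqref{psi} with $\psi$ shows that $k^2\le\kappa^2|\Omega|/4$ in a stationary state. By \eqref{simple}, $I_c\le\frac12\kappa\sqrt{c|\Omega|}$.

To estimate $\lambda_1$, note that $a_H$ is affine in $I$ and solves $-\Delta a_H=I\eta/c$. Its gradient is therefore $O(1+I)$ on a fixed interior ball. On a concentric ball of radius comparable to $(1+I)^{-1/2}$, we remove $\theta\eta$ and the central value of $a_H$ by a change of gauge. Using a cutoff as trial function gives $\lambda_1\le C_0(1+I)-\kappa^2/2$, where $C_0$ depends only on $\Omega$, $H_0$ and $H_1$. So there is no stationary state, and $\lambda_1<0$, in the range
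\begin{equation}\label{window}
\frac{\kappa}{2}\sqrt{c|\Omega|}<I<\frac{\kappa^2}{2C_0}-1 ,
\end{equation}
which is nonempty for large $\kappa$.

Fix $I$ in this range. Take $\alpha$ in the dense set of Lemma \ref{band}, as close to a constant as we wish, and then take $\sigma$ large. By Theorem \ref{ring} and Remark \ref{temp}, a flux-flow state exists for the coefficient $\alpha+\mu$ whenever $\mu\ne0$ is small enough.

\medskip\noindent{\bf Case 3: A uniform wire without electrodes.}
Let $\Omega=(\R/L\Z)\times\Omega'$, with $\alpha$ and $H$ independent of $x_1$. Translation by $s$ along the wire conjugates $M$ to $e^{2\pi is/L}M$. The spectrum of $M$ is thus invariant under rotation. As $M$ is compact, there are no multipliers. This is the familiar linear stability of the normal state in a uniform wire \cite{IK}, and Theorem \ref{ring} gives no information here. The same wire placed between electrodes is covered by Theorem \ref{link}.

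\section{Discussion}

In a link, the loss of stationary states is by itself enough to produce a periodic resistive state. In a ring one needs, in addition, information on the linear problem \eqref{lin}. Neither argument involves a normal form coefficient or the simplicity of a multiplier, and neither requires following the vortices as they form or disappear.

The method does not show that the periodic state is stable or unique. It also leaves open the uniform wire of Case 3, where computations in one dimension \cite{KB} show periodic states that coexist with a stable normal state. Finally, we have used that the sample has a single phase variable $\theta$. With several independent loops one would expect several frequencies, and quasiperiodic motion could then take the place of periodic motion.

\begin{thebibliography}{99}
\bibitem{AH} Y. Almog and B. Helffer, Global stability of the normal state of superconductors in the presence of a strong electric current, Comm. Math. Phys. 330 (2014).
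\bibitem{AHP} Y. Almog, B. Helffer and X.-B. Pan, Superconductivity near the normal state under the action of electric currents and induced magnetic fields in $\R^2$, Comm. Math. Phys. 300 (2010).
\bibitem{AD} P. W. Anderson and A. H. Dayem, Radio-frequency effects in superconducting thin film bridges, Phys. Rev. Lett. 13 (1964).
\bibitem{AL} L. G. Aslamazov and A. I. Larkin, Josephson effect in superconducting point contacts, JETP Lett. 9 (1969).
\bibitem{BMP} G. R. Berdiyorov, M. V. Milo\v{s}evi\'c and F. M. Peeters, Kinematic vortex-antivortex lines in strongly driven superconducting stripes, Phys. Rev. B 79 (2009).
\bibitem{Du} Q. Du, Global existence and uniqueness of solutions of the time-dependent Ginzburg-Landau model for superconductivity, Appl. Anal. 53 (1994).
\bibitem{FT} E. Feireisl and P. Tak\'a\v{c}, Long-time stabilization of solutions to the Ginzburg-Landau equations of superconductivity, Monatsh. Math. 133 (2001).
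\bibitem{Fu} F. B. Fuller, An index of fixed point type for periodic orbits, Amer. J. Math. 89 (1967).
\bibitem{GE} L. P. Gor'kov and G. M. \'Eliashberg, Generalization of the Ginzburg-Landau equations for non-stationary problems in the case of alloys with paramagnetic impurities, Sov. Phys. JETP 27 (1968).
\bibitem{He} D. Henry, \emph{Geometric Theory of Semilinear Parabolic Equations}, Lecture Notes in Math. 840, Springer, 1981.
\bibitem{HL} M. Hutchings and Y.-J. Lee, Circle-valued Morse theory, Reidemeister torsion, and Seiberg-Witten invariants of 3-manifolds, Topology 38 (1999).
\bibitem{IK} B. I. Ivlev and N. B. Kopnin, Electric currents and resistive states in thin superconductors, Adv. Phys. 33 (1984).
\bibitem{IV} J. Ize and A. Vignoli, \emph{Equivariant Degree Theory}, de Gruyter, 2003.
\bibitem{Jo} B. D. Josephson, Possible new effects in superconductive tunnelling, Phys. Lett. 1 (1962).
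\bibitem{Ka} G. Katriel, Existence of travelling waves in discrete sine-Gordon rings, SIAM J. Math. Anal. 36 (2005).
\bibitem{KB} L. Kramer and A. Baratoff, Lossless and dissipative current-carrying states in quasi-one-dimensional superconductors, Phys. Rev. Lett. 38 (1977).
\bibitem{Li} K. K. Likharev, Superconducting weak links, Rev. Mod. Phys. 51 (1979).
\bibitem{Mi} R. E. Mirollo, Splay-phase orbits for equivariant flows on tori, SIAM J. Math. Anal. 25 (1994).
\bibitem{PRS} L. Peres Hari, J. Rubinstein and P. Sternberg, Kinematic and dynamic vortices in a thin film driven by an applied current and magnetic field, Physica D 261 (2013).
\bibitem{Ra} P. H. Rabinowitz, Some global results for nonlinear eigenvalue problems, J. Funct. Anal. 7 (1971).
\bibitem{RSZ} J. Rubinstein, P. Sternberg and K. Zumbrun, The resistive state in a superconducting wire: bifurcation from the normal state, Arch. Ration. Mech. Anal. 195 (2010).
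\bibitem{Sc} A. Schmid, A time dependent Ginzburg-Landau equation and its application to the problem of resistivity in the mixed state, Phys. Kondens. Mater. 5 (1966).
\bibitem{Sch} G. Schwarz, \emph{Hodge Decomposition: A Method for Solving Boundary Value Problems}, Lecture Notes in Math. 1607, Springer, 1995.
\bibitem{ST} S. Serfaty and I. Tice, Ginzburg-Landau vortex dynamics with pinning and strong applied currents, Arch. Ration. Mech. Anal. 201 (2011).
\bibitem{Sm} S. Smale, An infinite dimensional version of Sard's theorem, Amer. J. Math. 87 (1965).
\bibitem{TW} Q. Tang and S. Wang, Time dependent Ginzburg-Landau equations of superconductivity, Physica D 88 (1995).
\bibitem{Ti} I. Tice, Ginzburg-Landau vortex dynamics driven by an applied boundary current, Comm. Pure Appl. Math. 63 (2010).
\end{thebibliography}

\end{document}
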